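# Virtual Neighborhoods for Holomorphic Curve Moduli Spaces by a Continuity Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sheng expressed the Gromov-Witten invariants of a closed symplectic manifold as integrals over the top stratum of a virtual neighborhood, and verified the axioms of Kontsevich and Manin. We give a short proof of these results. The analysis at the nodes is reduced to the maximum principle on an annulus and a connectedness argument.

## 1. Introduction

For semi-positive symplectic manifolds, Gromov-Witten invariants of all genera were constructed by Ruan and Tian [RT]. The general case was treated by Fukaya-Ono [FO], Li-Tian [LT], Ruan [R] and Siebert [Si], and later by Pardon [P]. Li and Sheng [LS], following Ruan, define the invariants by integrating over the top stratum of a virtual neighborhood. Their convergence proof rests on two further papers [LS1, LS2], which estimate first and second derivatives of gluing maps.

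The closest later work uses global Kuranishi charts. These were constructed in all genera by Abouzaid-McLean-Smith [AMS] and Hirschi-Swaminathan [HS], and the axioms are treated in [AMS] and by Hirschi [Hi]. The axioms have also been proved with Kuranishi atlases in genus zero [Ca] and with polyfolds [Sc]. All these treatments build on a substantial gluing theory, such as [P, Appendix B].

Here the required gluing theorem is proved directly, with no uniformly bounded right inverses, weighted Sobolev spaces or Newton iteration. We use only standard facts about pseudoholomorphic curves: Gromov compactness, the decay of small-energy annuli, and Fredholm theory on a fixed domain. The plan is as follows.

### 1.1 Local regularization

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2m$, with a tame almost complex structure $J$. Fix $A\in H_2(M;\mathbb Z)$ and $2g-2+n>0$, and put $X=\overline{\mathcal M}_{g,n}(A)$. Near a stable map $u$, one adds to $\bar\partial_Ju$ a finite dimensional family of terms spanning the cokernel of the linearization $D_u$.

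Theorem 3.4 shows that the node parameters, together with finitely many other functions, are coordinates on the resulting space of solutions. One linear compactness lemma gives both the uniqueness of the solution with given coordinates and a bound on its first derivatives. Uniqueness makes the property "the nodes of $u$ can be smoothed" open and closed. We then deform $u$ to a map that is constant near the nodes, for which this property is obvious.

### 1.2 Global regularization and virtual neighborhoods

A *regularization* $(\mathbf F,\mathfrak i)$ consists of a finite rank complex orbi-bundle $\mathbf F$ over a neighborhood of $X$ in a space of maps, and a linear map $\mathfrak i$ from $\mathbf F$ to $(0,1)$-forms, such that $D_u+\mathfrak i$ is onto along $X$. Both must be *admissible* in the sense of §2.3. Put
$$\mathbf U=\{(\kappa,b)\in\mathbf F\mid \bar\partial_Ju+\mathfrak i(\kappa,b)=0\},\qquad b=(C,\mathbf z,u).$$
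Let $\mathbf E\to\mathbf U$ be the pull-back of $\mathbf F$, and let $\sigma(\kappa,b)=\kappa$, so that $\sigma^{-1}(0)=X$. We shrink $\mathbf U$ around $X$ whenever convenient. The top stratum $\mathbf U^T$ consists of the points with smooth domain.

**Theorem 1.1.** *Regularizations exist. For each of them, $\mathbf U$ is an oriented topological orbifold of dimension*
$$\mathcal N=\operatorname{rank}_{\mathbb R}\mathbf F+d,\qquad d=2(m-3)(1-g)+2c_1(A)+2n,$$
*and $\mathbf U^T$ is a smooth orbifold. It is effective if $(g,n)\neq(1,1),(2,0)$.*

### 1.3 Gromov-Witten invariants

Let $\mathscr P:\mathbf U\to\overline{\mathcal M}_{g,n}$ be stabilization of the domain. Let $\alpha_1,\dots,\alpha_n$ be closed forms on $M$, and let $K$ be a closed form on $\mathcal M_{g,n}$ that is good in Mumford's sense [Mu]. Let $\Theta$ be a Thom form of $\mathbf E$ with small support (§6.2). Set
$$\Psi_{A,g,n}(K;\alpha_1,\dots,\alpha_n)=\int_{\mathbf U^T}\mathscr P^*K\wedge\prod_i ev_i^*\alpha_i\wedge\sigma^*\Theta. \tag{1.1}$$

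**Theorem 1.2.** *The integral (1.1) converges absolutely. It equals*
$$\Big\langle \mathscr P^*[K]\cup\prod_i ev_i^*[\alpha_i]\cup\sigma^*[\Theta],\ [\mathbf U]\Big\rangle. \tag{1.2}$$

**Theorem 1.3.** *The function $\Psi_{A,g,n}$ has the following properties.*

1. *It is multilinear, and equivariant in the graded sense under permutations of the marked points.*
2. *It depends only on the classes of $K$ and the $\alpha_i$, and not on $\Theta$.*
3. *It is independent of the regularization.*
4. *It is independent of $J$ and invariant under deformations of $\omega$.*
5. *If $M$ is semi-positive and $(g,n)\ne(1,1),(2,0)$, it agrees with the invariant of [RT].*

**Theorem 1.4.** *Let $(g,n)\neq(0,3),(1,1)$, and let $\pi:\overline{\mathcal M}_{g,n}\to\overline{\mathcal M}_{g,n-1}$ forget the last point. For $\deg\alpha_n=2$,*
$$\Psi_{A,g,n}(K;\alpha_1,\dots,\alpha_{n-1},1)=\Psi_{A,g,n-1}(\pi_*K;\alpha_1,\dots,\alpha_{n-1}),$$
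$$\Psi_{A,g,n}(\pi^*K;\alpha_1,\dots,\alpha_n)=\alpha_n(A)\,\Psi_{A,g,n-1}(K;\alpha_1,\dots,\alpha_{n-1}).$$

Write the Poincaré dual of the diagonal in $M\times M$ as $\sum\eta^{ab}\beta_a\times\beta_b$.

**Theorem 1.5.** *For the gluing map $\theta:\overline{\mathcal M}_{g_1,n_1+1}\times\overline{\mathcal M}_{g_2,n_2+1}\to\overline{\mathcal M}_{g,n}$,*
$$\Psi_{A,g,n}(\theta_!(K_1\times K_2);\{\alpha_i\})=\sum_{A_1+A_2=A}\sum_{a,b}\epsilon_a\,\Psi_{A_1,g_1,n_1+1}(K_1;\{\alpha_i\}_{i\le n_1},\beta_a)\,\eta^{ab}\,\Psi_{A_2,g_2,n_2+1}(K_2;\beta_b,\{\alpha_i\}_{i>n_1}),$$
*where $\epsilon_a=(-1)^{\deg K_2(\deg\beta_a+\sum_{i\le n_1}\deg\alpha_i)}$. For $\theta:\overline{\mathcal M}_{g-1,n+2}\to\overline{\mathcal M}_{g,n}$,*
$$\Psi_{A,g,n}(\theta_!K;\{\alpha_i\})=\sum_{a,b}\eta^{ab}\,\Psi_{A,g-1,n+2}(K;\{\alpha_i\},\beta_a,\beta_b).$$

The remaining axioms of [KM] are checked in §7.2.

These are Theorems 1.1–1.5 of [LS], with genus reduction added. Two differences should be noted. First, the particular frames used for the regularization in [LS] are themselves produced by gluing maps. We replace them by admissible data and make no claim about those particular frames. Second, the Koszul sign $\epsilon_a$ is printed in [LS] without the term $\deg\beta_a$. This matters only when $K_2$ and $\beta_a$ are both odd.

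Several ingredients are borrowed. The global scheme is Ruan's, and the bundle in §4.1 is Siebert's. Stabilization by local divisors comes from [FO], and obstruction data on an ambient set of maps from [FOOO]. Pardon [P] showed that topological charts suffice for the virtual class. The Cauchy transform was used on necks by Sikorav [Sik]. The complex in §6.1 is a variant of those of Zucker [Z] and Burgos-Kramer-Kühn [BKK]. I do not know an earlier source for the connectedness argument in Theorem 3.4.

## 2. Preliminary

### 2.1 Families of curves

Given a marked nodal curve $(C_0,\mathbf z)$, add a finite set $\mathbf w$ of points that makes it stable. By a *family* we mean the universal deformation $\mathcal C\to S$ of $(C_0,\mathbf z,\mathbf w)$; see [RS]. The base has holomorphic coordinates $s=(\mathbf s,\mathbf t)$, and near the $j$-th node the family is $x_jy_j=t_j$. After the extra points are forgotten, two families containing the same curve are locally pull-backs of each other, and corresponding node parameters differ by units.

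The $j$-th *neck* is
$$Z_j(a)=\{x_jy_j=t_j,\ |x_j|\le a,\ |y_j|\le a\}.$$
We give it the cylindrical metric $|dx_j/x_j|=|dy_j/y_j|$. For $t_j=0$ it consists of two half-infinite cylinders, joined at the node. Put $r_j=-\log|t_j|$.

Trivialize the family smoothly away from the nodes, preserving the marked points and preserving $x_j$ or $y_j$ on the two sides of each neck. A compact subsurface $\Sigma\subset C_0$ that avoids the nodes is then a subset of every nearby fibre.

### 2.2 The moduli space of stable maps

Consider pairs $(s,u)$, where $u:C_s\to M$ is continuous and is smooth on each component. We say that $(s_k,u_k)\to(s,u)$ if $s_k\to s$, the graphs converge in $\mathcal C\times M$, and $u_k\to u$ smoothly away from the nodes of $C_s$. Let $\mathcal B$ be the set of isomorphism classes of marked maps of genus $g$ and class $A$, with the quotient topology from all families. Then $X\subset\mathcal B$ is compact by Gromov's theorem.

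We also need the equation
$$\bar\partial_{J_p}u+\nu_p(z,u(z))=0\quad\text{on }C_s. \tag{2.1}$$
Here $p$ is a finite dimensional parameter, which by convention includes $\mathbf s$. The $J_p$ are tame, and $\nu_p$ is a smooth family of antilinear maps $T\mathcal C\to TM$ over $\mathcal C\times M$. Let $\mathcal T$ be the space of solutions $(\mathbf t,p,u)$.

The following two facts are standard. The space $\mathcal T$ is locally compact. Near each of its points there are $C>0$ and $0<\delta<1$ such that, on sufficiently small necks,
$$|du|\le C\rho,\qquad \rho=(|x|+|y|)^\delta. \tag{2.2}$$
Indeed, the graph of a solution is pseudoholomorphic in $\mathcal C\times M$. Solutions uniformly close to a given one cannot bubble, since a bubble would lie in a small ball. Their energy on small necks is small by Stokes' theorem. The annulus lemma [MS, Lemma 4.7.3] and the mean value inequality then give (2.2).

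Let $b_o=(C_0,\mathbf z,u_0)\in X$ have automorphism group $\Gamma$. Choose $\mathbf w$ to be $\Gamma$-invariant and to consist of points where $u_0$ is an immersion. Choose local codimension two submanifolds $H_i\subset M$, transverse to $u_0$ at $w_i$ and constant along $\Gamma$-orbits. The *slice* $\widetilde O$ is the set of $(s,u)$ near $b_o$ with $u(w_i)\in H_i$ for all $i$.

**Lemma 2.1.** *Distinct points of $X$ have disjoint neighborhoods in $\mathcal B$. For small $\widetilde O$, the quotient $\widetilde O/\Gamma$ is a neighborhood of $b_o$, and all isomorphisms between points of $\widetilde O$ come from $\Gamma$.*

*Proof.* Let $f_k$ be isomorphisms between the terms of two sequences converging to $b,b'\in X$. Put both sets of extra points on the $k$-th curve, and pass to a stable limit $\hat C$. This curve contracts onto the domains of $b$ and $b'$, and the two limit maps pull back to the same map on $\hat C$. Both $b$ and $b'$ are therefore the stabilization of that map. So a subsequence of $f_k$ converges to an isomorphism $b\to b'$. This proves the first claim.

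Any map near $b_o$ is moved into the slice by sliding each $w_i$ to the nearby intersection point with $H_i$. Finally, let both sequences lie in the slice and converge to $b_o$. After composing with an element of $\Gamma$, we may assume $f_k\to\mathrm{id}$. Then $f_k$ fixes each $w_i$ for large $k$, and so it is the identity by universality. ∎

Since $X$ is compact, it follows that local objects which agree near $X$ on overlaps patch together on a neighborhood of $X$. We regard all objects on $\mathcal B$ as germs along $X$.

### 2.3 Admissible functions

A function of $(s,u)$ is *admissible* if it is locally a smooth function of $(s,u|_\Sigma)\in S\times C^\infty(\Sigma,M)$, for some $\Sigma$ avoiding the nodes. Smoothness is meant in the usual Fréchet sense [Ham]. We allow smooth dependence on finitely many further parameters.

Evaluation at a marked point is admissible. So is the position of a transverse intersection with $H_i$. Since reparametrization is smooth on $C^\infty$ maps, admissibility is preserved by changes of family and of slice.

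An orbi-bundle is *admissible* if it is given on slices by equivariant trivializations with admissible transition functions. A linear map $\mathfrak i$ from such a bundle to $(0,1)$-forms is *admissible* if locally
$$\mathfrak i(\kappa,b)(z)=\nu_{\kappa,q(b)}(z,u(z)), \tag{2.3}$$
where $q$ is a finite list of admissible functions and $\nu$ is as in (2.1).

**Lemma 2.2.** *Every open cover of $X$ has a subordinate admissible partition of unity.*

*Proof.* Embed $M$ in a Euclidean space. In a slice at $b_o$, choose $\Sigma$ meeting every component and avoiding the special points. Average $|s|^2+\int_\Sigma|u-u_0|^2$ over $\Gamma$. By unique continuation, the result vanishes at no holomorphic point of the slice other than $b_o$. It is therefore bounded below by a positive constant on the boundary of a small compact neighborhood of $b_o$ in $X$. Composing with a cut-off function gives an admissible bump function at $b_o$. Take finitely many of these and normalize. ∎

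## 3. Gluing

### 3.1 Linear estimates

On a neck, put $\|\varphi\|_*=\|\varphi\|_{L^\infty}+\|\varphi\|_{L^1}$. Note that $\|\rho\|_*\le Ca^\delta$ on $Z(a)$, uniformly in $t$.

**Lemma 3.1.** *Let $\xi$ be a continuous vector valued function on a neck $Z$, smooth away from the node. Then*
$$\sup_Z|\xi|\le\sup_{\partial Z}|\xi|+C\|\bar\partial\xi\|_*,$$
*and the means of $\xi$ over the two boundary circles differ by at most $C\|\bar\partial\xi\|_*$. The constant $C$ is universal.*

*Proof.* On $\mathbb C/2\pi i\mathbb Z$, a fundamental solution of $\bar\partial$ is $k(w)=\frac1{2\pi}\coth(w/2)$. It is the sum of an integrable function and a bounded one, so $\sup|k*\varphi|\le C\|\varphi\|_*$. Extend $\bar\partial\xi$ by zero, and apply the maximum principle to the bounded holomorphic function $\xi-k*\bar\partial\xi$. If $t=0$, do this on each half. The second claim follows from Stokes' theorem, together with continuity at the node when $t=0$. ∎

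We consider operators $\mathcal D(c,\xi)=D\xi+Bc$. Here $c$ lies in a fixed finite dimensional space, and $D$ is a real Cauchy-Riemann operator. The section $\xi$ is continuous at the nodes. It takes values in a complex vector bundle pulled back from $\mathcal C\times M$ by the graph of a solution of (2.1). We require that on the necks, in a complex frame,
$$|\mathcal D(c,\xi)-\bar\partial\xi|\le C\rho\,(|c|+|\xi|). \tag{3.1}$$

By (2.2), the linearization of (2.1) in $(p,u)$ satisfies (3.1). The term coming from $\nu$ is $O(|x|+|y|)$, because this is the length in $\mathbb C^2$ of a unit vector of the cylinder.

We say that $\mathcal D_k\to\mathcal D_0$ if the underlying maps converge, the coefficients converge smoothly away from the nodes, and (3.1) holds uniformly.

**Lemma 3.2.** *Let $\mathcal D_k\to\mathcal D_0$ and $|c_k|+\sup|\xi_k|=1$. Suppose that $\mathcal D_k(c_k,\xi_k)\to0$ smoothly away from the nodes, and in $\|\cdot\|_*$ on the necks. Then a subsequence converges smoothly away from the nodes to a nonzero element of $\ker\mathcal D_0$.*

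*Proof.* Interior elliptic estimates give a subsequential limit $(c,\xi)$ away from the nodes. It is a bounded solution, so it extends over the normalization. On $Z_j(a)$ we have
$$\|\bar\partial\xi_k\|_*\le Ca^\delta+o(1).$$
By Lemma 3.1, the means of $\xi$ over $|x_j|=a$ and $|y_j|=a$ differ by at most $Ca^\delta$. Letting $a\to0$ shows that $\xi$ is continuous at the node.

If $(c,\xi)=0$, the same lemma gives $|c_k|+\sup|\xi_k|\le Ca^\delta+o(1)$. This is impossible for small $a$. ∎

**Corollary 3.3.** *Let $\mathcal D_b$ be a continuous family of such operators, possibly augmented by finitely many linear functionals of $(c,\xi|_\Sigma)$. If $\mathcal D_{b_o}$ is onto, then $\mathcal D_b$ is onto for $b$ near $b_o$, and the kernels vary continuously. Functionals that are coordinates on $\ker\mathcal D_{b_o}$ remain coordinates on nearby kernels.*

*Proof.* By Lemma 3.2, such functionals are injective on nearby kernels, with uniformly bounded inverse. So the kernel dimension cannot go up. By Riemann-Roch, the index is unchanged when nodes are smoothed. Hence $\mathcal D_b$ is onto and the functionals are coordinates. Kernel elements with convergent coordinates converge, since any subsequential limit is determined by its coordinates. ∎

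### 3.2 The gluing theorem

Call a point of $\mathcal T$ *regular* if the linearization $\mathcal D$ of (2.1) in $(p,u)$ is onto. At a regular point there is an admissible map $\Phi$ to some $\mathbb R^l$ whose differential is an isomorphism on $\ker\mathcal D$. For example, one can select its components from $p$ and from the values of $u$ at finitely many points.

For a set $I$ of nodes, let $\mathcal T_I$ be the stratum on which $t_j\ne0$ exactly for $j\in I$. On the top stratum of the space with coordinates $(\mathbf t,\zeta)$, $\zeta\in\mathbb R^l$, we use the Poincaré metric
$$g_{loc}=\sum_j\frac{|dt_j|^2}{|t_j|^2r_j^2}+|d\zeta|^2.$$

**Theorem 3.4.** *Let $b_o=(0,p_0,u_0)\in\mathcal T$ be regular, and let $\Phi$ be as above.*

1. *The map $\Lambda=(\mathbf t,\Phi)$ is a homeomorphism from a neighborhood of $b_o$ onto an open set, and a diffeomorphism on each stratum.*
2. *On the top stratum near $b_o$, the differential of every admissible function is bounded with respect to $g_{loc}$.*

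*Proof.* **Step 1: $\Lambda$ is injective near $b_o$.** Otherwise there are solutions $b_k\neq b_k'$ converging to $b_o$ with the same image. Write $u_k'=\exp_{u_k}\xi_k$, using a metric that is flat near the images of the nodes, and put $c_k=p_k'-p_k$.

Subtracting the two equations gives a linear equation $\mathcal D_k(c_k,\xi_k)=0$ with $\mathcal D_k\to\mathcal D$. To check (3.1), let $(\tau,\vartheta)$ be cylindrical coordinates on a neck. The difference of the equations reads
$$\partial_\tau\xi+J_p(u)\partial_\vartheta\xi=-\big(J_{p'}(u')-J_p(u)\big)\partial_\vartheta u'+O\big((|x|+|y|)(|c|+|\xi|)\big).$$
Passing to a complex frame adds a term $O(|du||\xi|)$. So (3.1) follows from (2.2).

Divide $(c_k,\xi_k)$ by $|c_k|+\sup|\xi_k|$. Lemma 3.2 gives a nonzero element of $\ker\mathcal D$. It is annihilated by $d\Phi$, because $\Phi(b_k)=\Phi(b_k')$. This is a contradiction.

**Step 2: each stratum is either covered or missed.** Take a compact neighborhood of $b_o$ on which $\Lambda$ is injective. The image of its boundary misses a small product of discs and a ball, $P$, centered at $\Lambda(b_o)$. So $\Lambda$ maps an open neighborhood of $b_o$ homeomorphically onto a closed subset of $P$.

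By Corollary 3.3, nearby points are regular and $d\Phi$ is an isomorphism on their kernels. Within a stratum the topological type of the domain is fixed. The ordinary implicit function theorem therefore shows that $\Lambda$ is a local diffeomorphism from $\mathcal T_I$ to the corresponding stratum $P_I$. The image is open and closed in $P_I$, which is connected. It is thus all of $P_I$ or empty.

**Step 3: every stratum is covered.** For a regular point $b$ with $\mathbf t=0$, let $\mathcal I(b)$ be the set of $I$ such that $b$ lies in the closure of $\mathcal T_I$. Step 2 has two consequences.

- The set $\mathcal I(b)$ is locally constant on the regular part of $\{\mathbf t=0\}$. Indeed, every $P_I$ accumulates at every point of $P\cap\{\mathbf t=0\}$.
- The set $\mathcal I(b)$ is unchanged if we add parameters $p'$ to an equation that is already regular at $b$. Indeed, we may use the coordinates $(\mathbf t,\Phi,p')$.

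Choose a smooth path of maps $u^\lambda:C_0\to M$, $0\le\lambda\le1$, with $u^1=u_0$ and
$$u^\lambda(x,y)=u_0(\lambda x,\lambda y)\quad\text{near the nodes}.$$
The map $u^0$ is constant near the nodes, so it defines a map on every nearby fibre.

Next choose $\nu^\lambda$, with $\nu^1=\nu$, which near the nodes is the pull-back of $\nu$ by $(x,y)\mapsto(\lambda x,\lambda y)$. We require two things at $p=p_0$: that $u^\lambda$ solve the $\nu^\lambda$-equation on $C_0$, and that $u^0$ solve the $\nu^0$-equation for all small $\mathbf t$. Near the nodes both hold automatically. Elsewhere they only prescribe compatible values of $\nu^\lambda$ along graphs, and can be met with a partition of unity.

Regard $\lambda$ as a new parameter. Add finitely many further linear perturbations, supported away from the nodes, so that the whole compact path is regular. Then $\mathcal I$ is constant along the path. At $\lambda=0$ it contains every $I$, by construction. Hence so does $\mathcal I(b_o)$, which proves (1).

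**Step 4: the derivative bound.** Let $v=(\dot{\mathbf t},\dot\zeta)$ be tangent to the top stratum. To differentiate $u$, lift $\dot t=\dot t_j$ to the $j$-th neck as
$$\frac{\dot t}{t}\big(\beta\,x\partial_x+(1-\beta)\,y\partial_y\big).$$
Here $\beta$ is a fixed smooth function of $|y/x|$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[2,\infty)$. The derivative $(c,\xi)=(\dot p,\dot u)$ satisfies $\mathcal D(c,\xi)=\eta$, where $\eta$ comes from the variation of $\mathbf t$.

Away from the nodes, $\eta=O(|\dot{\mathbf t}|)$ with all derivatives. On the $j$-th neck there are three contributions.

- The complex structure varies only where $|x|$ and $|y|$ are comparable to $|t|^{1/2}$, and its variation is multiplied by $du$. By (2.2), this term is $O(|\dot t/t|\,|t|^{\delta/2})$.
- The lift and its cylindrical derivative have length $O(|\dot t/t|\,|t|^{1/2})$ in $\mathbb C^2$. This bounds the variation of $\nu$ along the lift.
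- The other node parameters contribute $O(\rho|\dot{\mathbf t}|)$.

The neck has length $O(r_j)$, and $|\dot t/t|\le r_j|v|$. Hence
$$\|\eta\|_*\le Cr_j^2e^{-\delta r_j/2}|v|+C|\dot{\mathbf t}|\le C'|v|.$$

We claim that $|c|+\sup|\xi|\le C|v|$ near $b_o$. If not, there are points converging to $b_o$ and vectors with $|v_k|\to0$ and $|c_k|+\sup|\xi_k|=1$. Lemma 3.2 again gives a nonzero element of $\ker\mathcal D\cap\ker d\Phi$, a contradiction. Interior estimates now bound every derivative of $\xi|_\Sigma$ by a constant times $|v|$. This proves (2). ∎

## 4. Global regularization

### 4.1 A finite rank orbi-bundle

**Lemma 4.1.** *There is a continuous complex orbi-bundle over $X$ on whose fibres the isotropy groups act faithfully.*

*Proof.* Perturb and rescale $\omega$ to an integral symplectic form taming $J$. Let $L$ be a Hermitian line bundle with connection whose Chern class is the class of this form. For $b=(C,\mathbf z,u)\in X$, put
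$$\mathbf L_b=\big(\omega_C(\mathbf z)\otimes u^*L^{3}\big)^{2g+1},$$
where $\omega_C$ is the dualizing sheaf. By stability, $\mathbf L_b$ has degree at least $2g+1$ on each component. It is therefore very ample, with $H^1=0$ [CFHR].

Its Cauchy-Riemann operator satisfies (3.1), by (2.2). By Corollary 3.3, the spaces $H^0(C,\mathbf L_b)$ form a continuous orbi-bundle. The isotropy acts faithfully because these sections embed $C$. ∎

**Lemma 4.2.** *Every continuous complex orbi-bundle $F_0$ over $X$ is isomorphic to the restriction of an admissible one.*

*Proof.* Cover $X$ by finitely many slices over which $F_0$ is isometric to a flat orbi-bundle $W_\alpha$, given by a representation of $\Gamma_\alpha$. Let $g_{\alpha\beta}$ be the unitary transition maps. Choose subordinate admissible functions with $\sum\chi_\alpha^2=1$. Then $(\chi_\alpha\chi_\beta g_{\alpha\beta})$ is an orthogonal projection of $\bigoplus W_\alpha$, with image isomorphic to $F_0$.

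Using Lemma 2.2, approximate the $g_{\alpha\beta}$ uniformly on the supports by admissible maps, keeping $g_{\beta\alpha}=g_{\alpha\beta}^*$. The new matrix has spectrum near $\{0,1\}$. Its spectral subspace for the eigenvalues near $1$ is the required bundle. An index with $\chi_\alpha=0$ contributes a zero row and column, so it does not matter that $W_\alpha$ is defined only locally. ∎

### 4.2 Global regularization and virtual neighborhoods

**Proposition 4.3.** *There is a regularization with the following additional properties.*

- *(a) Each point of $X$ lies in a slice where $D_u+\mathfrak i$ is onto already on the sections vanishing at $\mathbf z$ and $\mathbf w$.*
- *(b) Its admissible functions use only subsurfaces $\Sigma$ that avoid the marked points.*

*Proof.* Fix $b_o\in X$ and a slice. Choose a finite dimensional $\Gamma$-invariant complex space $E_o$ of smooth $(0,1)$-forms, supported away from the special points. Choose it to span the cokernel of $D_{u_0}$ on the sections vanishing at $\mathbf z$ and $\mathbf w$. Extend its elements linearly to $\mathcal C\times M$, and average over $\Gamma$ to make the extension equivariant.

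By Burnside's theorem, each irreducible representation of $\Gamma$ occurs in a tensor power of any faithful one. Lemmas 4.1 and 4.2 therefore give an admissible bundle $F_o$, defined near all of $X$, with an equivariant surjection $F_o|_{b_o}\to E_o$. Extend this surjection equivariantly over the slice, and multiply by a bump function from Lemma 2.2.

By Corollary 3.3, the resulting map satisfies (a) near $b_o$. Take the direct sum over a finite cover of $X$. Every construction used above satisfies (b). ∎

## 5. Smoothness of the top stratum

**Proof of Theorem 1.1.** Existence is Proposition 4.3. Now fix any regularization.

### 5.1 Charts

Work in a slice at $b_o\in X$, and write $H_i=\{h_i=0\}$. Treat the list $q$ in (2.3) as an independent parameter, so that $p=(\mathbf s,\kappa,q)$. Then $\mathbf U$ is locally the quotient by $\Gamma$ of the subset of $\mathcal T$ defined by
$$q-q(s,u)=0,\qquad h_i(u(w_i))=0. \tag{5.1}$$

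The point $b_o$ is regular, since $D_{u_0}+\mathfrak i$ is onto. The differentials of the functions (5.1) are independent on $\ker\mathcal D$. Indeed, at $\kappa=0$ we can vary $q$ freely, and we can move the points $w_i$ along $C_0$.

We may therefore include the functions (5.1) among the components of $\Phi$. Let $\zeta$ denote the remaining components. By Theorem 3.4, $(\mathbf t,\zeta)$ is a chart for $\mathbf U$, smooth on each stratum. Riemann-Roch gives the dimension
$$\operatorname{rank}\mathbf F+\big(2m(1-g)+2c_1(A)\big)+\big(6g-6+2n+2|\mathbf w|\big)-2|\mathbf w|=\mathcal N.$$

By Corollary 3.3, the same argument applies at every point of $\mathbf U$ near $X$. Moreover, $\zeta$ may be any list of admissible functions whose differentials form a basis of the cotangent space to the stratum at that point.

In two such charts, the node parameters differ by nonvanishing admissible factors. So Theorem 3.4(2) shows that *the metrics $g_{loc}$ of different charts are locally comparable, and admissible functions have locally bounded differentials*. The transition maps are smooth on $\mathbf U^T$.

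In a locally Hausdorff space, the pairs of distinct points that cannot be separated form a closed set. For $\mathbf U$ this set misses $X\times X$, by Lemma 2.1. Thus $\mathbf U$ is Hausdorff after shrinking.

For effectiveness, omit the slice conditions. Since $D_u+\mathfrak i$ is onto with the domain fixed, $s$ is then part of a chart. If $(g,n)\neq(1,1),(2,0)$, the curves $(C_s,\mathbf z)$ without automorphisms are dense in $S$. Hence points with trivial isotropy are dense in $\mathbf U$.

### 5.2 Orientation

After $\dot q$ is eliminated, the tangent space to a stratum is the kernel of a real Cauchy-Riemann operator with finite rank terms added. The extra summands of its domain and target are complex vector spaces; the normal space of $H_i$ takes its complex structure from $T_{w_i}C$. Scaling the antilinear part and the finite rank terms to zero orients the kernel in the usual way [MS, Appendix A.2], independently of the slice.

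It remains to check that these orientations agree across strata in a chart centered at $b_o$. Add a complex space of parameters that makes the entire deformation surjective at $b_o$. The deformed operators satisfy (3.1). By Corollary 3.3, their kernels at fixed $\mathbf t$ vary continuously in both the point and the deformation parameter. At the complex linear end, the parameters and finitely many evaluations embed them as a continuous family of complex subspaces of a fixed complex vector space. So their orientations vary continuously too. The remaining directions $t_j$ are complex, and this orients the chart. ∎

## 6. Gromov-Witten invariants

### 6.1 Forms of Poincaré growth

Let $Y$ be $\mathbf U$, the total space of $\mathbf E$, or $\overline{\mathcal M}_{g,n}$. Call a form $\gamma$ on the top stratum *tame* if $\gamma$ and its weak exterior derivative are continuous and if, near each point of $Y$,
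$$|\gamma|_{g_{loc}}+|d\gamma|_{g_{loc}}\le C\Big(1+\sum_j\log r_j\Big)^k$$
for some $C$ and $k$. By §5.1, this does not depend on the chart. Tame forms make up a sheaf of differential graded algebras on $Y$. It is fine, since smooth functions of the chart coordinates are tame.

**Lemma 6.1.** *The tame forms are a resolution of the constant sheaf $\mathbb R$. Compactly supported tame forms of top degree are absolutely integrable, and integration is evaluation on $[Y]$.*

*Proof.* We work in a chart, and average over the isotropy group afterwards. Write $t_j=e^{-r_j+i\vartheta_j}$ and $\varrho_j=\log r_j$. Then
$$g_{loc}=\sum_j\big(d\varrho_j^2+e^{-2\varrho_j}d\vartheta_j^2\big)+|d\zeta|^2.$$

Let $\gamma$ be closed and tame. In degree zero it is constant, because the top stratum is locally connected along the boundary. In positive degree, note that rotations in $\vartheta_j$ are isometries with bounded generator. The homotopy formula shows that $\gamma$ differs from its average by the differential of a tame form. So we may assume that
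$$\gamma=\sum_I d\vartheta_I\wedge\gamma_I,$$
where the $\gamma_I$ are closed forms in $(\varrho,\zeta)$ with
$$|\gamma_I|\le C(1+|\varrho|)^k\prod_{j\in I}e^{-\varrho_j}.$$
For $I\neq\emptyset$, pick $j\in I$ and integrate along $\varrho_j$ from $+\infty$. This gives a primitive of $\gamma_I$ with the same bound; if $\gamma_I$ has degree zero, it vanishes. For $I=\emptyset$, the radial homotopy gives a primitive with $k$ increased by one. This proves exactness.

Integrability follows from $\int^\infty(\log r)^kr^{-2}\,dr<\infty$. For Stokes' formula, let $\gamma$ be tame with compact support in a chart, and cut it off by $\chi_R=\prod_j\chi(r_j/R)$. Here $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The norm of $d\chi_R$ is bounded independently of $R$, so dominated convergence gives $\int d\gamma=0$.

Integration thus defines a functional on top-degree cohomology with compact supports. It agrees with $[Y]$ on bump forms in the top stratum, and these span that group. ∎

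In particular, a closed good form $K$ is tame and defines a class $[K]\in H^*(\overline{\mathcal M}_{g,n};\mathbb R)$. By Stokes' formula, this is the class of the current $K$.

### 6.2 The convergence of the integrals

A *Thom form* is a closed tame form on $\mathbf E$, supported in a small disc bundle, with integral one on the fibres over $\mathbf U^T$. By Lemma 6.1 it represents the Thom class.

For example, Lemma 2.2 provides a metric and a connection on $\mathbf F$ built from admissible functions. The associated compactly supported Mathai-Quillen form [MQ] is locally a sum of terms $h_0\,dh_1\wedge\dots\wedge dh_k$. Each $h_i$ is a smooth function of admissible functions and of the fibre coordinates. This form is therefore tame. Note that even the curvature involves only first derivatives of admissible functions.

Take $\mathbf U$ relatively compact in a larger virtual neighborhood, and take the radius of the disc bundle smaller than the minimum of $|\sigma|$ on $\partial\mathbf U$. Then $\sigma^*\Theta$ has compact support.

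**Proof of Theorem 1.2.** The maps $ev_i$ and $\sigma$ are given by admissible functions, so they pull back tame forms to tame forms.

The same holds for $\mathscr P$. On each family it is given by a holomorphic map from $S$, under which each boundary coordinate $t'$ pulls back to a unit times a monomial $\prod t_j^{a_j}$. Thus $r'=\sum a_jr_j+O(1)$, and $dt'/(t'r')$ is bounded for $g_{loc}$.

The integrand of (1.1) is therefore tame and compactly supported. Each of the three pull-backs is a morphism of resolutions of $\mathbb R$, so it induces the usual map on cohomology. Lemma 6.1 gives both assertions. ∎

## 7. Properties of Gromov-Witten invariants

### 7.1 Some common properties

The class $\sigma^*[\Theta]$ comes from $H^*(\mathbf U,\mathbf U\setminus X)$, so (1.2) is unchanged when $\mathbf U$ is shrunk.

We shall use one topological fact. Let $\tau$ be a section of an oriented orbi-bundle over an oriented topological orbifold $Y$. If the components of $\tau$ are part of a chart near each zero, then
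$$\tau^*(\text{Thom class})\cap[Y]=[\tau^{-1}(0)]. \tag{7.1}$$
This holds because a Borel-Moore class of top degree is determined locally.

**Proof of Theorem 1.3.** Part (2) follows from (1.2).

For (3), given two regularizations, form $(\mathbf F\oplus\mathbf F',\mathfrak i+\mathfrak i')$. Since $D_u+\mathfrak i$ is already onto, $\kappa'$ can be taken as part of a chart of the new virtual neighborhood near $X$. Its zero set is $\mathbf U$. By (7.1), the sum gives the same number as $(\mathbf F,\mathfrak i)$. By symmetry, it also gives the same number as $(\mathbf F',\mathfrak i')$.

Part (1) follows, since relabeling the marked points carries regularizations to regularizations.

For (4), take a smooth path of tame pairs $(\omega_\lambda,J_\lambda)$ and a regularization at $\lambda_0$. Project $\mathfrak i$ to its $J_\lambda$-antilinear part. By Gromov compactness and Corollary 3.3, this is a regularization for all $\lambda$ near $\lambda_0$. By Theorem 3.4, the spaces $\mathbf U_\lambda$ are the fibres of an oriented orbifold on which $\lambda$ is a coordinate. The zero set of $\sigma$ is proper over the interval. So (1.2) is locally constant in $\lambda$.

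For (5), we recall the definition in [RT]. One takes a finite cover $\overline{\mathcal M}^\mu\to\overline{\mathcal M}_{g,n}$ by a normal projective variety carrying a universal family. One embeds that family in a projective space and solves $\bar\partial_Ju=\nu$, with $\nu$ defined on the product of this projective space and $M$.

By [RT, Proposition 2.3 and §3], for generic $(J,\nu)$ the solutions with smooth, automorphism-free domain form a transversally cut out oriented $d$-manifold $\mathcal Z$. The other stable solutions have image of dimension at most $d-2$ in $\overline{\mathcal M}^\mu\times M^n$. The invariant is the intersection number with this pseudocycle, divided by the degree of the cover. It is independent of the generic pair.

Fix $J_0$ and a regularization satisfying Proposition 4.3(a). Take a generic $(J_1,\nu)$ close to $(J_0,0)$, and join $J_0$ to $J_1$ by a short path. Over the cover, consider
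$$\bar\partial_{J_\lambda}u+\mathfrak i(\kappa,b)=\lambda\nu,\qquad 0\le\lambda\le1.$$

In a slice, let $S^\mu$ be the fibre product of $S$ with the cover. Locally it is an analytic subset of $S\times\mathbb C^k$. The term $\nu$ extends smoothly to $\mathcal C\times\mathbb C^k\times M$, because the map to projective space extends locally as a holomorphic map. By property (a), we may apply Theorem 3.4 with $\lambda$, $s$ and the point of $\mathbb C^k$ among the coordinates. So the solution space is locally $[0,1]\times S^\mu\times\mathbb R^l$ modulo a finite group. Its fibres over $[0,1]$ carry fundamental classes, and the pairing (1.2) with them is independent of $\lambda$.

At $\lambda=0$ this pairing is $\Psi_{A,g,n}$ times the degree of the cover. At $\lambda=1$ the zeros of $\sigma$ are the stable $(J_1,\nu)$-maps. Choose a cycle dual to $[K]\times\prod[\alpha_i]$ that is transverse to $\mathcal Z$ and misses the image of the other solutions. Use a cocycle supported near this cycle. The pairing then localizes to $\mathcal Z$, where $\sigma$ is transverse to zero. By (7.1), it equals the intersection number. ∎

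**Proof of Theorem 1.4.** Take a regularization for $n-1$ marked points satisfying Proposition 4.3(b). We first pull it back to $n$ marked points.

By Knudsen's theorem [Kn], the total space of a family with $n-1$ marked points is the base of a family with $n$ marked points. There is a holomorphic contraction from the new family to the old one. A contracted sphere lies over a node or a marked point, and so avoids $\Sigma$. The local formulas for $\mathbf F$ and $\mathfrak i$ therefore make sense on the new family.

These formulas agree on overlaps. Indeed, they agree for maps constant on the contracted spheres, and such maps realize all nearby values of the arguments of the formulas. The surjectivity condition persists because $H^1(\mathbb P^1,\mathcal O)=0$. We obtain a regularization for $n$ marked points.

A solution is $J$-holomorphic and nearly constant on a contracted sphere, hence constant there. Thus $\mathbf U_n$ is the universal curve over $\mathbf U_{n-1}$. We use the pull-back of a Mathai-Quillen form as its Thom form. On top strata, $\mathbf U_n^T\to\mathbf U_{n-1}^T$ is the pull-back of $\pi$.

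Take $K$ smooth on the compactification. Both formulas now follow from Fubini's theorem. For the second, the fibre integral of $ev_n^*\alpha_n$ is $\alpha_n(A)$.

For the first, we must check that the fibre integral $\pi_*K$ is good. Near a node, lift $t\partial_t$ to
$$\frac{|y|^2x\partial_x+|x|^2y\partial_y}{|x|^2+|y|^2},$$
which has length at most $|t|^{1/2}$. Since the fibres have bounded area, $\pi_*K$ is bounded for $g_{loc}$. It is closed, and by Fubini's theorem and Poincaré duality it represents the push-forward of $[K]$. ∎

### 7.2 Axioms for Gromov-Witten invariants

**Effectivity and grading.** If $\omega(A)<0$, then $X$ is empty. By Theorem 1.1, the invariant vanishes unless $\deg K+\sum\deg\alpha_i=d$.

**Symmetry and deformation.** These are parts of Theorem 1.3.

**Fundamental class and divisor.** These are Theorem 1.4. Sections 2–5 also construct $\mathbf U$ when $(g,n)=(0,2)$ and $A\neq0$. The same proof then gives $\Psi_{A,0,3}(1;\alpha_1,\alpha_2,1)=0$, since the integrand is pulled back from a space of lower dimension.

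**Mapping to a point.** For $A=0$ we have $X=\overline{\mathcal M}_{g,n}\times M$. The cokernels of $D_u$ form the bundle $\mathbb H^*\boxtimes TM$, where $\mathbb H$ is the Hodge bundle. Let $\mathbf F$ be an admissible extension of it.

Choose $\mathfrak i$ complex linear, with the induced map $\mathbf F\to\operatorname{coker}D_u$ close to the identity. This is possible locally, and hence globally by Lemma 2.2. Then $\dim\mathbf U=\dim X$, so after shrinking $\mathbf U=X$ with its complex orientation. Therefore
$$\Psi_{0,g,n}(K;\alpha_1,\dots,\alpha_n)=\int_{\overline{\mathcal M}_{g,n}\times M}K\wedge\alpha_1\wedge\dots\wedge\alpha_n\wedge e(\mathbb H^*\boxtimes TM).$$

## 8. Splitting axiom

**Proof of Theorem 1.5.** We treat both gluing maps together. Let $\overline{\mathcal M}_\theta$ be the domain of $\theta$, and let $z_\pm$ be the marked points to be joined. Let $X^{cut}$ be, respectively,
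$$\coprod_{A_1+A_2=A}\overline{\mathcal M}_{g_1,n_1+1}(A_1)\times\overline{\mathcal M}_{g_2,n_2+1}(A_2)\qquad\text{or}\qquad\overline{\mathcal M}_{g-1,n+2}(A).$$
The union is finite by Gromov compactness. Let $X^\theta\subset X^{cut}$ be the subset where $u(z_+)=u(z_-)$.

Define regularizations of $X^\theta$ as before, using maps with $u(z_+)=u(z_-)$ and requiring surjectivity on sections with $\xi(z_+)=\xi(z_-)$. Section 5 applies, with the matching condition added to (5.1). So does the proof of Theorem 1.3(3). Hence (1.2) defines a number $\Psi_\theta(K;\alpha)$, for $K\in H^*(\overline{\mathcal M}_\theta)$, which is independent of the regularization. We compute it in two ways.

### 8.1 Restriction from the cut curves

Regularize $X^{cut}$ using Proposition 4.3, taking the product regularization in the separating case. By property (a), this restricts to a regularization of $X^\theta$. For the same reason, the normal coordinates of $(ev_+,ev_-)$ to the diagonal are part of a chart on $\mathbf U^{cut}$ near $X^\theta$. By (7.1),
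$$\Psi_\theta(K;\alpha)=\sum_{a,b}\eta^{ab}\big\langle \mathscr P^*K\cup ev^*\alpha\cup ev_+^*\beta_a\cup ev_-^*\beta_b\cup\sigma^*[\Theta],\ [\mathbf U^{cut}]\big\rangle.$$
This is the right side of the relevant formula in Theorem 1.5. In the separating case we use the Künneth formula, and $\epsilon_a$ arises from moving $K_2$ past $\alpha_1,\dots,\alpha_{n_1}$ and $\beta_a$.

### 8.2 Restriction from the glued curves

Now pull back a regularization of $X$ to $X^\theta$. The resulting virtual neighborhood $\mathbf U_\theta$ consists of points of $\mathbf U$ together with a node of type $\theta$ and a labeling of its branches. It has a finite map to
$$Y=\mathbf U\times_{\overline{\mathcal M}_{g,n}}\overline{\mathcal M}_\theta.$$

The map $\theta$ is an immersion. Extend it to a local diffeomorphism $W\to\overline{\mathcal M}_{g,n}$, where $W$ is a neighborhood of the zero section of its normal bundle. Let $\tau$ be the Thom class of $W$. Then $\theta_!K$ is obtained from $\tau\cup K$ by summing over the sheets of this map. Put $\mathbf U_W=\mathbf U\times_{\overline{\mathcal M}_{g,n}}W$, which is locally homeomorphic to $\mathbf U$. We obtain
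$$\Psi_{A,g,n}(\theta_!K;\alpha)=\big\langle K\cup ev^*\alpha\cup\sigma^*[\Theta],\ \tau\cap[\mathbf U_W]\big\rangle.$$

The class $\tau\cap[\mathbf U_W]$ lies in the Borel-Moore homology of $Y$ in degree $\mathcal N-2$. Curves with at least two nodes form a closed subset of $Y$ of dimension at most $\mathcal N-4$. So the class is determined by its restriction to the curves with exactly one node.

Such a curve is stable, since its node survives stabilization. Over this locus, $\mathbf U_\theta\to Y$ is an isomorphism, and the boundary divisor is defined by a unit multiple of the chart coordinate $t$. By (7.1), $\tau\cap[\mathbf U_W]$ is the image of $[\mathbf U_\theta]$. Therefore
$$\Psi_{A,g,n}(\theta_!K;\alpha)=\Psi_\theta(K;\alpha).$$
Together with §8.1, this proves the theorem. ∎
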